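\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}

\begin{document}

\title[The critical mass for NLS on product spaces]
{A direct proof of the critical mass theorem for NLS ground states
on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terracini, Tzvetkov and Visciglia proved that the ground states of the
Nonlinear Schr\"odinger equation on $\R^n\times M^k$, with $M^k$ compact,
are the solitons of $\R^n$ below a critical mass, and depend on the
compact variable above it. We give a short proof of this theorem.
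The critical mass is expressed through the best constant in one inequality,
and this inequality follows from Taylor's formula and the Poincar\'e and
Gagliardo--Nirenberg inequalities on $M^k$. We use neither the existence
of minimizers on the product nor their Euler--Lagrange equation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to compare, by elementary means, the ground
states of the focusing equation
\begin{equation}\label{NLS}
i\partial_t u-\Delta_{x,y}u-u|u|^\alpha=0,
\qquad (t,x,y)\in\R\times\R^n_x\times M^k_y,
\end{equation}
with those of the same equation on $\R^n$. Throughout, $n,k\geq1$,
$M^k$ is a compact connected Riemannian manifold of dimension $k$ and
volume $V$, and $0<\alpha\leq 4/(n+k)$. The energy of \eqref{NLS} is
$$
\E(u)=\int_{M^k}\int_{\R^n}\Big(\frac12|\nabla_{x,y}u|^2
-\frac1{2+\alpha}|u|^{2+\alpha}\Big)\,dx\,dvol.
$$
The ground states of mass $\rho>0$ are the minimizers of $\E$ on
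$$
S_\rho=\Big\{u\in H^1(\R^n\times M^k;\mathbb C)\ \Big|\
\int_{M^k}\int_{\R^n}|u|^2\,dx\,dvol=\rho^2\Big\},
$$
and we call $\MM^\rho$ the set of these minimizers.

The natural candidates come from the euclidean factor. For $\omega>0$ let
$u_\omega$ be the unique positive radial solution in $H^1(\R^n)$ of
$$-\Delta_x u_\omega+\omega u_\omega=u_\omega^{1+\alpha}$$
(see \cite{K}, \cite{C}), and let
$$
\NN_\omega=\{e^{i\theta}u_\omega(x+\tau)\mid \theta\in\R,\ \tau\in\R^n\}.
$$
Since $u_\omega(x)=\omega^{1/\alpha}u_1(\sqrt\omega\,x)$ and $\alpha<4/n$,
for each $r>0$ exactly one frequency $\omega(r)$ gives
$\|u_{\omega(r)}\|_{L^2(\R^n)}=r$. We identify functions on $\R^n$ with
functions on the product which do not depend on $y$, so that
$\NN_{\omega(\rho/\sqrt V)}\subset S_\rho$. We shall prove the following
result, which for $\alpha<4/(n+k)$ is due to Terracini, Tzvetkov and
Visciglia \cite[Theorem 1.3]{TTV}.

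\begin{thm}\label{main}
Let $0<\alpha\leq4/(n+k)$. There is $\rho^*\in(0,\infty)$ such that
\begin{equation}\label{below}
\MM^\rho=\NN_{\omega(\rho/\sqrt V)}\qquad\hbox{for }0<\rho<\rho^*,
\end{equation}
while
\begin{equation}\label{above}
\MM^\rho\cap\NN_{\omega(\rho/\sqrt V)}=\emptyset
\qquad\hbox{for }\rho>\rho^*.
\end{equation}
Moreover, if $\rho>\rho^*$ then $\nabla_yu\neq0$ for every $u\in\MM^\rho$.
\end{thm}

The hard part is \eqref{below}. In \cite{TTV} one first constructs
minimizers by concentration compactness, and then studies a rescaled
sequence of them as $\rho\to0$. One proves in turn the convergence of the
energies, the convergence of the Lagrange multipliers (through a Pohozaev
identity) and the strong $H^1$ convergence to a soliton. Finally one applies
$\sqrt{-\Delta_y}$ to the Euler--Lagrange equation and concludes by an energy
estimate, which uses $L^p$ bounds for pseudodifferential operators. This
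strategy was adapted in \cite{PVY} to local minimizers, in a range of exponents
starting at the endpoint $\alpha=4/(n+k)$. It was adapted in \cite{SVV} to
products with a compact metric graph, where the last step relies instead on
$W^{2,2}$ regularity and on a rearrangement.

None of these steps is needed here. We bound from below the energy of an
\emph{arbitrary} function $u$ in terms of
$$m(y)=\|u(\cdot,y)\|_{L^2(\R^n)}.$$
Each slice $\R^n\times\{y\}$ carries at least the energy of the soliton of
mass $m(y)$, so $u$ can beat the soliton only if $m$ is not constant. Since
the total mass is fixed, the gain is of second order in the oscillation
of $m$. For small $\rho$ it is therefore smaller than the cost
$\frac12\|\nabla_yu\|_{L^2}^2$.

Let us indicate the origin of the ingredients. The rescaling in $x$ and the
lower bound on each slice are already in \cite{TTV}, where the latter serves
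to find the limit of the energies. The closest argument we know is that
of Dolbeault, Esteban and Loss \cite{DEL}, on the symmetry of extremals of
interpolation inequalities on $\R\times M$, with $M$ a sphere or a manifold of
positive Ricci curvature. They apply a Lieb--Thirring inequality on each slice
of a solution of the Euler--Lagrange equation, pass to the function $m$, and
conclude by the generalized Poincar\'e inequality of Bidaut-V\'eron--V\'eron
and Beckner. We follow the same pattern, but we apply it directly to the
energy at fixed mass, and we conclude by Lemma~\ref{taylor} below, which needs
no curvature assumption. That lemma is a variant of the classical tightening
of a Sobolev inequality by a Poincar\'e inequality (see \cite{R},
\cite[Chapter 6]{BGL}). It says in effect that constants are ground states on
$M^k$ for small mass; for compact graphs see \cite{CDS}. The gradient bound
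for $m$ in Lemma~\ref{slice} goes back to \cite{HO}. Both lemmas are proved
in full.

\begin{remark}
Theorem \ref{main} does not assert that $\MM^\rho\neq\emptyset$ for
$\rho>\rho^*$. For $\alpha<4/(n+k)$ this is a separate result,
\cite[Theorem 1.1]{TTV}, which we neither use nor reprove. The connectedness
of $M^k$ is implicit in \cite{TTV}, and it is necessary
(see Remark \ref{conn}).
\end{remark}

\begin{notation}
We equip $M^k$ with the probability measure $d\mu=V^{-1}dvol$. The norms of
$L^p_y$ and $H^1_y$ are taken with respect to $d\mu$, those of $L^p_x$ and
$H^1_x$ with respect to $dx$, and that of $L^p_{x,y}$ with respect to
$dx\,d\mu$. The letter $C$ stands for constants which depend only on
$n$, $\alpha$ and $M^k$.
\end{notation}

\section{Some classical facts on $\R^n$ and on $M^k$}

We collect here the results which we take from the literature. On $\R^n$ set
$$
\E_{\R^n}(v)=\int_{\R^n}\Big(\frac12|\nabla_xv|^2
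-\frac1{2+\alpha}|v|^{2+\alpha}\Big)\,dx.
$$
For $0<\alpha<4/n$ and $r>0$, the infimum of $\E_{\R^n}$ on
$\{v\in H^1_x\mid \|v\|_{L^2_x}=r\}$ is finite and negative, and it is attained
exactly on $\NN_{\omega(r)}$ (see \cite{CL}, \cite{K} and
\cite[Chapter 8]{C}). We denote by $I<0$ the value of this infimum for $r=1$.

Define
$$
T_rv(x)=r^{4/(4-\alpha n)}\,v\big(r^{2\alpha/(4-\alpha n)}x\big),
\qquad q=2+\frac{4\alpha}{4-\alpha n}.
$$
A change of variables gives
\begin{equation}\label{scaling}
\|T_rv\|_{L^2_x}=r\|v\|_{L^2_x},\qquad
\E_{\R^n}(T_rv)=r^q\,\E_{\R^n}(v).
\end{equation}
Hence $T_r\NN_{\omega(1)}=\NN_{\omega(r)}$, and
\begin{equation}\label{eucl}
\E_{\R^n}(v)\geq I\,\|v\|_{L^2_x}^q\qquad\forall v\in H^1_x.
\end{equation}
Observe that our assumption $0<\alpha\leq4/(n+k)$ says precisely that
\begin{equation}\label{range}
2<q\leq2+\frac4k.
\end{equation}

On $M^k$ we use two standard inequalities, with no information on their
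constants. The first is the Poincar\'e inequality (see \cite{H}):
$$
\|g\|_{H^1_y}\leq C\|\nabla_yg\|_{L^2_y}
\qquad\hbox{if } g\in H^1_y,\ \int_{M^k}g\,d\mu=0.
$$
The second is the Gagliardo--Nirenberg inequality, which follows from the one
on $\R^k$ by a partition of unity:
$$
\|g\|_{L^q_y}^q\leq C\|g\|_{H^1_y}^{\sigma}\|g\|_{L^2_y}^{q-\sigma}
\qquad\forall g\in H^1_y,\quad\hbox{where }\sigma=\frac{k(q-2)}2.
$$
By \eqref{range} we have $\sigma\leq2$, so the right hand side is at most
$C\|g\|_{H^1_y}^2\|g\|_{L^2_y}^{q-2}$. Together, the two inequalities give
\begin{equation}\label{PGN}
\int_{M^k}\big(|g|^2+|g|^q\big)\,d\mu\leq C\|\nabla_yg\|_{L^2_y}^2
\qquad\hbox{if }\int_{M^k}g\,d\mu=0,\ \ \|g\|_{L^2_y}\leq1.
\end{equation}

\section{An auxiliary inequality}

Let $S=\{u\in H^1(\R^n\times M^k)\mid\|u\|_{L^2_{x,y}}=1\}$. If $u\in S$, then
$u(\cdot,y)\in H^1_x$ for a.e. $y$, and for $\lambda\geq0$ we put
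$$
\J_\lambda(u)=\int_{M^k}\E_{\R^n}\big(u(\cdot,y)\big)\,d\mu
+\frac\lambda2\|\nabla_yu\|_{L^2_{x,y}}^2.
$$
We are interested in the least $\lambda$ for which the inequality
$\J_\lambda\geq I$ holds on $S$. Accordingly we define
\begin{equation}\label{lambdastar}
\lambda^*=\sup_{\substack{u\in S\\ \nabla_yu\neq0}}
\frac{2\big(I-\J_0(u)\big)}{\|\nabla_yu\|_{L^2_{x,y}}^2}.
\end{equation}

\begin{thm}\label{aux}
We have $0<\lambda^*<\infty$.
\end{thm}

The proof uses two lemmas.

\begin{lem}\label{taylor}
There is $C_0=C_0(M^k,q)>0$ such that every nonnegative $f\in H^1_y$ with
$\|f\|_{L^2_y}=1$ satisfies
$$\int_{M^k}f^q\,d\mu\leq1+C_0\|\nabla_yf\|_{L^2_y}^2.$$
\end{lem}

\begin{proof}
Write $f=a+g$ with $a=\int_{M^k}f\,d\mu$. Then $g$ has mean zero and
$a^2+\|g\|_{L^2_y}^2=1$, so $0\leq a\leq1$ and $\|g\|_{L^2_y}\leq1$. Since
$q>2$, Taylor's formula for $t\mapsto t^q$ at $t=a$ gives the pointwise bound
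\begin{align*}
f^q&\leq a^q+qa^{q-1}g+\frac{q(q-1)}2(1+|g|)^{q-2}|g|^2\\
&\leq1+qa^{q-1}g+C\big(|g|^2+|g|^q\big).
\end{align*}
We integrate over $M^k$. The linear term disappears, and \eqref{PGN} controls
the last one.
\end{proof}

\begin{lem}\label{slice}
Let $u\in H^1(\R^n\times M^k)$ and $m(y)=\|u(\cdot,y)\|_{L^2_x}$. Then
$m\in H^1_y$ and
$$\|\nabla_ym\|_{L^2_y}\leq\|\nabla_yu\|_{L^2_{x,y}}.$$
\end{lem}

\begin{proof}
Take $u_j\in C_c^\infty(\R^n\times M^k)$ converging to $u$ in $H^1$. The
functions $m_j(y)=(j^{-2}+\|u_j(\cdot,y)\|_{L^2_x}^2)^{1/2}$ are smooth, and by
the Cauchy--Schwarz inequality
$$
|\nabla_ym_j|=\frac1{m_j}\Big|\mathrm{Re}\int_{\R^n}\overline{u_j}\,
\nabla_yu_j\,dx\Big|\leq\|\nabla_yu_j(\cdot,y)\|_{L^2_x}.
$$
Thus $\|\nabla_ym_j\|_{L^2_y}\leq\|\nabla_yu_j\|_{L^2_{x,y}}$. Since
$\|m_j-m\|_{L^2_y}\leq j^{-1}+\|u_j-u\|_{L^2_{x,y}}\to0$, the claim follows from
the lower semicontinuity of the Dirichlet integral.
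\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
\emph{First step: $\lambda^*<\infty$.}
Let $u\in S$ and let $m$ be as in Lemma~\ref{slice}, so that
$\|m\|_{L^2_y}=1$. We apply \eqref{eucl} on each slice and then the two lemmas.
As $I<0$, we obtain
$$
\J_0(u)\geq I\int_{M^k}m^q\,d\mu
\geq I-C_0|I|\,\|\nabla_ym\|_{L^2_y}^2
\geq I-C_0|I|\,\|\nabla_yu\|_{L^2_{x,y}}^2.
$$
Therefore $\lambda^*\leq2C_0|I|$.

\smallskip
\emph{Second step: $\lambda^*>0$.}
Let $Q=u_{\omega(1)}$, so that $\|Q\|_{L^2_x}=1$ and $\E_{\R^n}(Q)=I$. Choose a
smooth, positive and nonconstant function $f$ on $M^k$ with $\|f\|_{L^2_y}=1$.
Then $u(x,y)=Q(x)f(y)$ belongs to $S$, $\nabla_yu\neq0$, and
$$
I-\J_0(u)=\frac{\|Q\|_{L^{2+\alpha}_x}^{2+\alpha}}{2+\alpha}
\Big(\int_{M^k}f^{2+\alpha}\,d\mu-1\Big).
$$
This is positive by Jensen's inequality, which is strict because $f^2$ is not
constant.
\end{proof}

\section{Proof of Theorem \ref{main}}

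Given $\rho>0$, put $r=\rho/\sqrt V$ and $\lambda=r^{2-q}$, and let $T_r$ act in
the variable $x$. By \eqref{scaling}, and since $T_r$ commutes with $\nabla_y$,
it is a bijection from $S$ onto $S_\rho$ and
$$
\E(T_ru)=V\Big(r^q\J_0(u)+\frac{r^2}2\|\nabla_yu\|_{L^2_{x,y}}^2\Big)
=Vr^q\J_\lambda(u).
$$
So $\MM^\rho$ is the image under $T_r$ of the set of minimizers of $\J_\lambda$
on $S$. We define
\begin{equation}\label{rhostar}
\rho^*=\sqrt V\,(\lambda^*)^{-1/(q-2)},
\end{equation}
which lies in $(0,\infty)$ by Theorem \ref{aux}.

If $u\in S$ and $\nabla_yu=0$, then by connectedness $u$ is a function of $x$
alone, with $\|u\|_{L^2_x}=1$. For such $u$,
\begin{equation}\label{flat}
\J_\lambda(u)=\E_{\R^n}(u)\geq I,\quad
\hbox{with equality if and only if }u\in\NN_{\omega(1)}.
\end{equation}

Suppose that $\rho<\rho^*$, that is $\lambda>\lambda^*$. By \eqref{lambdastar},
every $u\in S$ with $\nabla_yu\neq0$ satisfies
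$$
\J_\lambda(u)\geq I+\frac{\lambda-\lambda^*}2\|\nabla_yu\|_{L^2_{x,y}}^2>I.
$$
Together with \eqref{flat}, this shows that the infimum of $\J_\lambda$ on $S$
equals $I$ and is attained exactly on $\NN_{\omega(1)}$. Hence
$\MM^\rho=T_r\NN_{\omega(1)}=\NN_{\omega(r)}$, which is \eqref{below}.

Suppose that $\rho>\rho^*$, that is $\lambda<\lambda^*$. By \eqref{lambdastar},
some $u\in S$ satisfies $\J_\lambda(u)<I$. In view of \eqref{flat}, no function
independent of $y$ minimizes $\J_\lambda$ on $S$. Hence no element of
$\MM^\rho$ is independent of $y$. This proves the last assertion of the
theorem, and with it \eqref{above}. \qed

\begin{remark}
The proof gives the lower bound $\rho^*\geq\sqrt V\,(2C_0|I|)^{-1/(q-2)}$, in
which $C_0$ can be computed from $q$ and from the Poincar\'e and
Gagliardo--Nirenberg constants of $M^k$. It also shows that
$\J_{\lambda^*}\geq I$ on $S$, so the solitons are still ground states at
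$\rho=\rho^*$.
\end{remark}

\begin{remark}\label{conn}
If $M^k$ were disconnected, the function $f$ in the second step of the proof of
Theorem \ref{aux} could be chosen locally constant. We would then have
$\J_\lambda(Qf)<I$ for every $\lambda$, and \eqref{below} would fail for every
mass.
\end{remark}

\end{document}
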